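# Symmetric subgroup schemes as fixed points, and quantum Frobenius splittings in all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the symmetric subgroup scheme of Bao and Song is the fixed-point scheme of the involution over $\mathbb Z$, for every symmetric pair, and we decide when its fibre at $2$ is reduced. We construct quantum Frobenius splittings, previously known for quasi-split ıquantum groups, in every finite type. They are defined over $\mathbb Z[\zeta,1/N]$, and over $\mathbb Z_p[\zeta]$ when $\zeta$ has $p$-power order. We also show that the literal extension of the quasi-split theorem is false.

## 1. Introduction

### Setting

Fix an ıroot datum of finite type [S], with Satake diagram $(I=I_\bullet\sqcup I_\circ,\tau)$, weight lattice $X$ and involution $\theta=-w_\bullet\tau$. Put $X_\imath=X/(1-\theta)X$. The datum is *quasi-split* if $I_\bullet=\emptyset$. Let $G\supset T$ be the Chevalley group scheme over $\mathbb Z$ and its maximal torus. Write $\theta$ also for the associated involution of $G$, and let $K=G^\theta$ be its fixed-point scheme.

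Let $\mathcal A=\mathbb Z[q^{\pm1}]$. Let $\mathbf U$ and $\mathbf U^\imath$ be the $\mathcal A$-forms of the modified quantum group and ıquantum group, with parameters as in [S]. Let $\mathcal O$ and $\mathcal O^\imath$ be the spans of the dual canonical and dual ıcanonical bases.

Let $l>1$ be odd and prime to the root lengths, and let $\zeta$ be a primitive $l$-th root of unity. Over a $\mathbb Z[\zeta]$-algebra $R$, the subscripts $1$ and $\zeta$ denote the specializations $q\mapsto1$ and $q\mapsto\zeta$. Bao and Sale [BSa] showed that Lusztig's quantum Frobenius map restricts to $\mathrm{Fr}:\mathbf U^\imath_\zeta\to\mathbf U^\imath_1$.

A *quantum Frobenius splitting over $R$* is an algebra homomorphism $\phi:\mathbf U^\imath_1\to\mathbf U^\imath_\zeta$ whose transpose maps $\mathcal O^\imath_\zeta$ to $\mathcal O^\imath_1$, and which satisfies
$$\mathrm{Fr}\circ\phi=\mathrm{id},\qquad(\mathrm{id}\otimes\mathrm{Fr})\circ\Delta\circ\phi=(\phi\otimes\mathrm{id})\circ\Delta.\tag{1.1}$$
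The second identity is read in completions, as in [BS, Proposition 5.6].

### Previous results

Bao and Song [BS, Theorem 1] proved, for quasi-split data, that $\mathcal O^\imath$ at $q=1$ defines a closed subgroup scheme $G^\imath\subset G$. Its geometric fibres in characteristic $\ne2$ are reduced and equal to the symmetric subgroups. Song [S, Theorem 1] extended this to all finite types, using Watanabe's stability theorem [W]. Neither theorem identifies the fibre at $2$. The equality $G^\imath=G^\theta$ over $\mathbb Z$ is stated as an expectation in [BS, §1.1.5].

For quasi-split data, including Kac–Moody ones, [BS, Theorems 3 and 4] construct a splitting over $\mathbb Z[\zeta]$ with $\phi(1_\xi)=1_{l\xi}$. In finite type and for $l=p$, it reduces to a Frobenius splitting of $K_{\mathbb F_p}$. The extension to general symmetric pairs is posed there as a problem, the obstacle being the complexity of the ıdivided powers. General symmetric pairs at roots of unity have since been studied in [SZ1, SZ2]. To my knowledge both questions have remained open.

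### New results

**Theorem A.** *For every ıroot datum of finite type:*

1. *$G^\imath=G^\theta$ as closed subschemes of $G$. Thus $G^\theta$ is flat over $\mathbb Z$, its coordinate ring has the dual ıcanonical basis as a $\mathbb Z$-basis, and $G^\imath(A)=G(A)^\theta$ for every commutative ring $A$.*
2. *Write $X_\imath\cong\mathbb Z^a\oplus(\mathbb Z/2)^b$. The fibre $K_{\mathbb F_2}$ is geometrically connected, and $\dim\operatorname{Lie}K_{\mathbb F_2}-\dim K_{\mathbb F_2}=b$.*
3. *For a domain $A$ of characteristic $2$, the ring $A[G^\imath]$ is reduced if and only if $b=0$, if and only if $G^\imath$ is smooth over $\mathbb Z$.*

**Theorem B.** *For every ıroot datum of finite type, a quantum Frobenius splitting exists over each of the following rings.*

1. *$\mathbb Z[\zeta,1/N]$, for some integer $N\ge1$. It can be chosen with $\phi(1_\xi)\in1_{l\xi}\mathbf U^\imath_\zeta1_{l\xi}$ for all $\xi\in X_\imath$.*
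2. *$\mathbb Z_p[\zeta]$, when $l=p^r$. Modulo $1-\zeta$, its transpose splits the $l$-th power map of $\mathbb F_p[K]$. If $T^\theta_{\mathbb Q}$ is a maximal torus of $K_{\mathbb Q}$, it can be chosen with $\phi(1_\xi)=1_{l\xi}$.*

No lower bound on $p$ is needed beyond the standing assumption on $l$. The last clause covers $(SL_{2n},Sp_{2n})$, $(\mathrm{Spin}_{2n},\mathrm{Spin}_{2n-1})$ and $(E_6,F_4)$. In general the normalization $\phi(1_\xi)=1_{l\xi}$ must be given up.

**Theorem C.** *Take the pair $(GL_{n+m},GL_n\times GL_m)$ with $m\ge1$ and $n\ge m+2$. Over no field containing $\mathbb Q(\zeta)$ is there an algebra homomorphism $\mathbf U^\imath_1\to\mathbf U^\imath_\zeta$ with $1_\xi\mapsto1_{l\xi}$ for all $\xi$.*

Theorem B does not determine $N$, give formulas on generators, or treat Kac–Moody data. I do not know whether a splitting always exists over $\mathbb Z[\zeta]$ itself.

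The proof of Theorem B uses no formulas for ıdivided powers. We obtain $\phi$ from the stabilizer of a vector in a module that is cyclic and projective over the Frobenius kernel. The use of Steinberg modules is inspired by Gros and Kaneda [GK]. Sections 4 and 6.1 adapt standard arguments on strongly graded rings, due to Dade and Miyashita.

## 2. Proof of Theorem A

The involution $\theta$ is a composite of the Chevalley involution, a pinned automorphism, conjugation by a Tits representative of $w_\bullet$, and sign changes on the simple root groups. In particular it is defined over $\mathbb Z$.

Let $\Phi_\bullet$ be the root system of $I_\bullet$. Let $P_u,P_u^-$ be the unipotent radicals of the standard and opposite parabolic subgroups of type $I_\bullet$. We use three properties: $\theta(T)=T$; $\theta$ fixes the root groups of $\Phi_\bullet$ pointwise; and $\theta(P_u)=P_u^-$.

We have $T^\theta=\operatorname{Spec}\mathbb Z[X_\imath]$. If $\lambda\in X$ has torsion image in $X_\imath$, then $(1+\theta)\lambda=0$, so $2\lambda=(1-\theta)\lambda$. Hence $X_\imath$ has the stated form. Over any field $k$,
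$$\dim\operatorname{Lie}K_k=\dim\mathfrak g_k^\theta=\dim\operatorname{Hom}(X_\imath,k)+|\Phi_\bullet|+\dim P_{u,k}.\tag{2.1}$$

Put $D=TP_u$. Since $P_u^-\times T\times P_u\to G$ is a monomorphism, $K\cap D=T^\theta$ as schemes. The diagonalizable group $T^\theta$ acts freely on $K\times D$ by $(g,d)t=(gt,t^{-1}d)$. By [SGA3, VIII, §5], the quotient $Z$ is affine of finite type and $K\times D\to Z$ is a torsor. Multiplication induces a monomorphism $j:Z\to G$.

**Proposition 2.1.** *The map $j$ is an open immersion.*

*Proof.* By (2.1), $Z_{\mathbb Q}$ is smooth of pure dimension $\dim G_{\mathbb Q}$. So the monomorphism $j_{\mathbb Q}$ is étale, hence an open immersion. Let $Z'$ be the closure of $Z_{\mathbb Q}$ in $Z$.

We use the following fact [EGA, 18.10.1]: an unramified morphism of finite type to a normal integral scheme is étale wherever the map of local rings is injective. At a point of $Z'$ this map is injective, as one sees by passing to the generic point of $Z_{\mathbb Q}$. Thus $j$ is étale along $Z'$, and in particular along the identity section.

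Let $k$ be algebraically closed. The group $K(k)\times D(k)$ acts transitively on $Z(k)$, and $j_k$ is equivariant. Hence $j_k$ is étale everywhere, so it is an open immersion. In particular every fibre of $Z$ is irreducible.

The étale locus of $j$ is open and flat over $\mathbb Z$, so it lies in $Z'$. It meets every fibre, so $Z'$ contains every fibre as a set. Therefore $j$ is an étale monomorphism. ∎

It follows that $K\times D$ is flat over $\mathbb Z$, and so is its retract $K$. The scheme $G^\imath$ is flat because its coordinate ring is free. By [S, Theorem 1], these two closed subschemes have the same generic fibre. Hence they are equal, which proves (1).

Let $k$ be algebraically closed. The images in $Z_k$ of the connected components of $K_k\times D_k$ are open, and any two are equal or disjoint. Since $Z_k$ is irreducible,
$$K(k)=K_k^\circ(k)\,T^\theta(k).\tag{2.2}$$
So $\pi_0(K_k)$ is a $2$-group. It is trivial in characteristic $2$, where $T^\theta_k$ is connected.

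Proposition 2.1 gives $\dim K_k=a+|\Phi_\bullet|+\dim P_{u,k}$. Comparison with (2.1) proves (2), and shows that the fibres of characteristic $\neq2$ are smooth. Part (3) follows, since a group scheme of finite type over $\mathbb F_2$ is reduced exactly when it is smooth. ∎

## 3. Quantum preliminaries

Write $L(\lambda)$ for the $\mathcal A$-form of the simple module of highest weight $\lambda\in X^+$, and ${}^\omega L(\lambda)$ for its twist by the Chevalley involution. We use the following known facts.

**(F1)** [L2, S] The module $\mathcal O$ is a Hopf algebra, equal to $\mathbb Z[G]$ at $q=1$. Restriction $\mathrm{res}:\mathcal O\to\mathcal O^\imath$ is surjective, and its kernel is a coideal and a right ideal.

**(F2)** [L1, 25.2.1, 27.1.7, 27.3] Let $\mathcal R_\lambda\subset\mathcal O$ consist of the coefficients $u\mapsto f(uv_\lambda)$, where $f\in L(\lambda)^*$. Define $\mathcal R^-_\lambda$ likewise from the lowest weight vector of ${}^\omega L(\lambda)$. Then $\mathcal R_\lambda\mathcal R_\mu=\mathcal R_{\lambda+\mu}$, and similarly for $\mathcal R^-$. For any $\kappa\in X^+$,
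$$\mathcal O=\sum_{\lambda,\mu\in\kappa+X^+}\mathcal R^-_\lambda\mathcal R_\mu.$$

**(F3)** [BW, §§4–5; L1, 27.3] The module $L(\lambda)\otimes L(\mu)$ has an antilinear involution $\psi_\imath=\Upsilon\Theta(\psi\otimes\psi)$. Here $\psi$ fixes canonical basis vectors, and
$$\Theta=1+\sum_{\nu>0}\Theta_\nu,\qquad\Upsilon=1+\sum_{\nu>0,\ \theta\nu=-\nu}\Upsilon_\nu,$$
with $\Theta_\nu\in U^-_{-\nu}\otimes U^+_\nu$ and $\Upsilon_\nu\in U^+_\nu$. For each tensor of canonical basis vectors there is a unique $\psi_\imath$-fixed vector congruent to it modulo the $q^{-1}\mathbb Z[q^{-1}]$-span of such tensors. These vectors form the ıcanonical basis.

**(F4)** [BW, §6; W, Theorem 4.3.1] Put $w=w_{\lambda,\mu}=v_{w_\bullet\lambda}\otimes v_\mu$. Then $\mathbf U^\imath w=\mathbf Uw$. The map $b\mapsto bw$ sends those ıcanonical basis elements that it does not kill injectively into the ıcanonical basis of $L(\lambda)\otimes L(\mu)$. Given finitely many basis elements of $\mathbf U^\imath1_\xi$, one can choose $\lambda,\mu$ so that none is killed.

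**(F5)** [L1, 35.1.9; BS, Proposition 2.3, Lemma 5.1, Proposition 5.2] The surjection $\mathrm{Fr}:\mathbf U_\zeta\to\mathbf U_1$ divides exponents and weights by $l$, and kills generators for which this is impossible. Its transpose $\mathrm{Fr}^*:\mathcal O_1\to\mathcal O_\zeta$ is a Hopf algebra map. Its image is central, since $(\mathrm{id}\otimes\mathrm{Fr})\Delta=(\mathrm{id}\otimes\mathrm{Fr})\Delta^{\rm op}$ on generators. There are module maps
$$\gamma:L_\zeta(l\lambda)\to L_1(\lambda)^{\mathrm{Fr}},\qquad v_{l\lambda}\mapsto v_\lambda.$$
If $l=p^r$, then $\mathrm{Fr}^*$ reduces to the $l$-th power map of $\mathbb F_p[G]$; this follows by iterating the case $r=1$. Finally, $\mathrm{Fr}$ maps $\mathbf U^\imath_\zeta$ into $\mathbf U^\imath_1$ [BSa, Theorem 4.1]. The lattice assumption made in [BSa] always holds [SZ2, §2].

### A finiteness criterion

A linear form $x$ on $\mathcal O^\imath$ is a formal sum $\sum_bx(b^*)b$ over the ıcanonical basis. We need to recognize when such a sum is finite.

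Grade the algebra $\mathcal O$ by the root lattice, giving degree $\nu$ to forms supported on $\bigoplus_\lambda1_{\lambda-\nu}\mathbf U1_\lambda$. Let $S$ be a commutative $\mathcal A$-algebra. Call $x:\mathcal O^\imath_S\to S$ *bounded* if $x\circ\mathrm{res}$ kills a graded two-sided ideal whose quotient has only finitely many nonzero degrees.

**Lemma 3.1.** *Every element of $\mathbf U^\imath_S$ is bounded. If $x$ is bounded, then $x1_\xi\in\mathbf U^\imath_S$ for every $\xi\in X_\imath$.*

*Proof.* A basis element $b$ is a finite sum of elements $1_{\xi'}y1_\xi$, with $y$ in the unmodified ıquantum group. The iterated coproduct of $y$ in three tensor factors involves finitely many degrees. So $b(f_1f_2f_3)=0$ when $\deg f_2$ lies outside a fixed finite set. This proves the first claim.

Now let $x$ be bounded, with finite set of degrees $\Omega$. Write
$$M(\nu_1,\nu_2)=L(\lambda)_{w_\bullet\lambda-\nu_1}\otimes L(\mu)_{\mu-\nu_2}.$$
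The coordinates of $xw_{\lambda,\mu}$ in this summand have the form $x(\mathrm{res}(f_1f_2))$ with $\deg f_i=\nu_i$. They vanish unless $\nu_1,\nu_2\in\Omega$.

Choose an integer $h$ bounding the heights of all elements of $\Omega$ and $\Omega+\Omega$. Let $\Sigma$ be the set of pairs $(\nu_1,\nu_2)$ such that, with $\nu=\nu_1+\nu_2$:

- $\nu_2\ge0$, and the coefficients of $\nu_1$ at the $\alpha_i$ with $i\in I_\circ$ are nonnegative;
- $\operatorname{ht}\nu_2\le h$ and $\operatorname{ht}\nu\le h$;
- $(1+\theta)\nu\in(1+\theta)(\Omega+\Omega)$.

The first condition holds whenever $M(\nu_1,\nu_2)\ne0$. Hence $xw_{\lambda,\mu}\in M_\Sigma\otimes S$, where $M_\Sigma=\bigoplus_\Sigma M(\nu_1,\nu_2)$.

The set $\Sigma$ is finite. Indeed, $\operatorname{ht}(\nu-\theta\nu)=2\operatorname{ht}\nu-\operatorname{ht}(\nu+\theta\nu)$ is bounded above. Also $\nu-\theta\nu$ is a nonnegative integral combination of the vectors $\alpha_i-\theta\alpha_i$, $i\in I_\circ$, which have positive height. So each of $\nu-\theta\nu$, $\nu+\theta\nu$ and $\nu_2$ takes finitely many values.

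The rank of $M(\nu_1,\nu_2)$ is at most $\dim U^+_{w_\bullet\nu_1}\cdot\dim U^+_{\nu_2}$. Hence $\operatorname{rank}M_\Sigma\le d$ for some $d$ independent of $\lambda,\mu$.

By (F3), $\psi_\imath$ preserves $M_\Sigma$ and is unitriangular for the lexicographic order on $(\operatorname{ht}\nu,\operatorname{ht}\nu_2)$. By [L1, 24.2.1] and the uniqueness in (F3), $M_\Sigma$ is spanned by ıcanonical basis vectors. So $xw_{\lambda,\mu}$ has at most $d$ nonzero ıcanonical coordinates, for all $\lambda,\mu$. By (F4), the same holds for $x1_\xi$. ∎

### The module coalgebra

Over a $\mathbb Z[\zeta]$-algebra $R$, put
$$H=\mathcal O^\imath_1=R[K],\qquad C=\mathcal O^\imath_\zeta.$$
Write $1\in C$ for the grouplike element $\mathrm{res}(1)$.

**Lemma 3.2.** *The rule $\mathrm{res}(c)\cdot\mathrm{res}(f)=\mathrm{res}(c\,\mathrm{Fr}^*f)$ makes $C$ a faithful $H$-module. For $c\in C$ and $f\in H$ we have $\Delta(cf)=\Delta(c)\Delta(f)$ and $\varepsilon(cf)=\varepsilon(c)\varepsilon(f)$.*

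*Proof.* If $\mathrm{res}(f)=0$, then $\mathrm{res}(\mathrm{Fr}^*f)=0$ by (F5). Since $\mathrm{Fr}^*f$ is central and $\ker(\mathrm{res})$ is a right ideal, the action is well defined. The two identities are inherited from $\mathcal O_\zeta$.

Suppose $1\cdot f=0$, that is, $f$ vanishes on $\mathrm{Fr}(\mathbf U^\imath_\zeta)$. Since $\mathrm{Fr}(1_{l\xi})=1_\xi$, we may assume $f$ is supported on one $\mathbf U^\imath_11_\xi$. By (F4), $f(y)=f'(yw)$ for some $w=w_{\lambda,\mu}$ and some linear form $f'$.

The map $\gamma\otimes\gamma$ sends $w_{l\lambda,l\mu}$ to $w$. Applying it to $\mathbf U^\imath_\zeta w_{l\lambda,l\mu}=\mathbf U_\zeta w_{l\lambda,l\mu}$ gives $\mathrm{Fr}(\mathbf U^\imath_\zeta)w=\mathbf U_1w$. Hence $f=0$. ∎

**Lemma 3.3.** *The $\mathcal O_1$-module $\mathcal O_\zeta$, and hence the $H$-module $C$, is finitely generated over $R=\mathbb Z[\zeta,1/N_0]$ for some $N_0$. The same holds over $R=\mathbb Z_p[\zeta]$ if $l=p^r$.*

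*Proof.* Put $\kappa=(l-1)\rho$, which lies in the root lattice. Consider the natural map
$$L_\zeta(\kappa+l\lambda)\to L_\zeta(\kappa)\otimes L_1(\lambda)^{\mathrm{Fr}}$$
between free modules of equal rank. Over $\mathbb Q(\zeta)$ it is an isomorphism, because the target is simple by simplicity of the Steinberg module and Lusztig's tensor product theorem [J, Chapter H]. Over $\mathbb F_p$ with $l=p^r$ it is an isomorphism by [J, II.3.19].

So it is an isomorphism over $R$ for $\lambda$ in a finite generating set of the monoid $X^+$, if $N_0$ is suitably chosen. For these $\lambda$, duality gives
$$\mathcal R_{\zeta,\kappa+l\lambda}=\mathcal R_{\zeta,\kappa}\cdot\mathrm{Fr}^*\mathcal R_{1,\lambda}.$$
By (F2), the set of $\lambda$ satisfying this equality is closed under addition, so it is all of $X^+$. The same holds for $\mathcal R^-$.

Write $X^+=\Lambda+lX^+$ with $\Lambda\subset X^+$ finite. By (F2) and centrality, the spaces $\mathcal R^-_{\zeta,\lambda}\mathcal R_{\zeta,\mu}$ with $\lambda,\mu\in\kappa+\Lambda$ generate $\mathcal O_\zeta$. ∎

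## 4. The fibres of $C$

In Sections 4 and 5, $R$ is either $\mathbb Q(\zeta)$, or $\mathbb Z_p[\zeta]$ with $l=p^r$.

For a commutative $R$-algebra $S$, the space $\operatorname{Hom}_R(C,S)$ is an algebra under convolution. It acts on the left on $Q_S$ for every right $C$-comodule $Q$. For $g\in K(S)$ put
$$\mathcal F_g=\{x\in\operatorname{Hom}_R(C,S):x(cf)=x(c)f(g)\text{ for all }c\in C,\ f\in H\}.$$
Lemma 3.2 gives $\mathcal F_g\mathcal F_h\subset\mathcal F_{gh}$. For the identity of $K(S)$ we get a unital algebra $\mathfrak u_S$. We write $\mathfrak u=\mathfrak u_R$.

Suppose the unit of $\mathfrak u_S$ equals $\sum x_iy_i$, with $x_i\in\mathcal F_g$ and $y_i\in\mathcal F_{g^{-1}}$. Then $\mathcal F_g$ is a finitely generated projective right $\mathfrak u_S$-module, since $x=\sum x_i(y_ix)$. Moreover the maps
$$\mathcal F_g\otimes_{\mathfrak u_S}\mathcal F_h\to\mathcal F_{gh},\qquad\mathcal F_g\otimes_{\mathfrak u_S}Q_S\to Q_S\tag{4.1}$$
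are bijective, with inverse $z\mapsto\sum x_i\otimes y_iz$. The mirror statements hold with left and right exchanged.

**Proposition 4.1.** *The $H$-module $C$ is finitely generated and projective. For every $S$ and every $g\in K(S)$, we have $\mathcal F_g\mathcal F_{g^{-1}}=\mathfrak u_S$.*

*Proof.* **Step 1: the equality when $S=k$ is an algebraically closed field.** By Lemma 3.3,
$$u=\bigl(\mathcal O_{\zeta,k}/\mathcal O_{\zeta,k}\mathrm{Fr}^*(\ker\varepsilon)\bigr)^*$$
is a finite-dimensional Hopf algebra. By (F1), $\mathfrak u_k$ is a right coideal subalgebra of $u$. Skryabin [Sk, Theorem 6.1] proved that a finite-dimensional Hopf algebra is free, on either side, over any right coideal subalgebra.

Let $C(g)$ be the fibre of the $H$-module $C$ at $g$, so that $\mathcal F_g=C(g)^*$. It is nonzero because $C$ is finite and faithful. It is generated by $1$ as a right $\mathcal O_{\zeta,k}$-module, so $1\ne0$ in $C(g)$. The same holds at $g^{-1}$. Hence the ideal $\mathfrak a=\mathcal F_g\mathcal F_{g^{-1}}$ of $\mathfrak u_k$ contains an element $z$ with $z(1)=1$.

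The space $\mathfrak a$ is the annihilator of the kernel of
$$C_k\xrightarrow{\Delta}C(g)\otimes C(g^{-1}).$$
This is a map of right $\mathcal O_{\zeta,k}$-modules, so $\mathfrak a$ is a right coideal of $u$. The antipode identity $\sum z_{(1)}\mathsf S(z_{(2)})=1$ now gives $\mathfrak au=u$. Freeness gives $\mathfrak a=\mathfrak u_k$.

**Step 2: projectivity.** Let $k$ be an algebraic closure of the fraction field of $R$. Since $K_k$ is reduced, $C_k$ is locally free on a dense open set $Y$.

Fix $g\in K(k)$. By Step 1, $\mathcal F_g$ is a direct summand of a finite free right $\mathfrak u_k$-module. By (4.1), the spaces $\mathcal F_{gh}$ for $h\in Y(k)$ are therefore the fibres of a direct summand of a vector bundle on $Y$. So the fibre dimension of $C_k$ is locally constant on $gY$. These translates cover the reduced scheme $K_k$, so $C_k$ is locally free.

If $R=\mathbb Z_p[\zeta]$, we must also treat primes containing $\pi=1-\zeta$. The module $C/\pi C$ is $\mathbb F_p[K]$, viewed as a module over itself through the $l$-th power map. It is locally free because $K_{\mathbb F_p}$ is smooth. Since $C$ is finite and has no $\pi$-torsion, $C$ is free at these primes.

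**Step 3: general $S$.** By Step 2, the formation of $\mathcal F_g$ commutes with base change. For the universal point $g\in K(H)$, the product $\mathcal F_g\otimes_H\mathcal F_{g^{-1}}\to\mathfrak u_H$ is a map of finite $H$-modules. It is surjective on geometric fibres by Step 1, hence surjective. Every point is a base change of the universal one. ∎

In particular $\mathfrak u$ is finite and free over $R$, and $\mathfrak u_S=\mathfrak u\otimes S$.

## 5. From a module to a splitting

**Proposition 5.1.** *Let $Q$ be a right $C$-comodule that is projective over $\mathfrak u$ and generated over $\mathfrak u$ by a vector $v$. Suppose there is a map $\eta:Q\to R$ to the trivial comodule with $\eta(v)=1$. Then there is a quantum Frobenius splitting $\phi$ over $R$.*

*If $v$ has weight $0$, one can take $\phi(1_\xi)=1_{l\xi}e$, where $e\in\mathfrak u$ is an idempotent commuting with all $1_\xi$ and $\mathfrak ue\cong Q$.*

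*Proof.* **Construction.** Choose a $\mathfrak u$-linear section of the surjection $\mathfrak u\to Q$, $x\mapsto xv$. Let $e$ be the image of $v$. Then $e^2=e$, $ev=v$ and $\mathfrak ue\cong Q$. By (4.1), for every $g\in K(S)$ the map
$$\mathcal F_ge\to Q_S,\qquad x\mapsto xv,$$
is bijective. Let $s(g)$ be the unique element of $\mathcal F_ge$ with $s(g)v=v$.

By uniqueness, $s$ is natural in $S$. The product $s(g)s(h)$ lies in $\mathcal F_{gh}e$ and fixes $v$, so
$$s(g)s(h)=s(gh).$$
Applying $\eta$ to $s(g)v=v$ gives $s(g)(1)=1$.

Let $\sigma:C\to H$ be the value of $s$ at the universal point. Using the universal pair of points in $K(H\otimes H)$ for the last identity, we obtain
$$\sigma(cf)=\sigma(c)f,\qquad\sigma(1)=1,\qquad\Delta\sigma=(\sigma\otimes\sigma)\Delta.\tag{5.1}$$

For $y\in\mathbf U^\imath_1$ put $\phi(y)=y\circ\sigma\in\operatorname{Hom}_R(C,R)$. The third identity in (5.1) says that $\phi$ is multiplicative. The first is the transpose of the second identity in (1.1). The first two give $\sigma(1\cdot f)=f$, that is, $\mathrm{Fr}\circ\phi=\mathrm{id}$.

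**The values lie in $\mathbf U^\imath_\zeta$.** By Lemma 3.1, $y$ kills a graded ideal $\mathfrak b\subset\mathcal O_1$ whose quotient has finitely many degrees. By (5.1), $\phi(y)$ kills the graded two-sided ideal $\mathcal O_\zeta\mathrm{Fr}^*(\mathfrak b)$. By Lemma 3.3 its quotient is finite over $\mathcal O_1/\mathfrak b$, so it too has finitely many degrees. Thus $\phi(y)$ is bounded, and $\phi(y)1_\xi\in\mathbf U^\imath_\zeta$ for each $\xi$.

Let $C_\xi$ and $H_\xi$ consist of the forms supported on $\mathbf U^\imath1_\xi$. Then $C_\xi H_{\xi'}\subset C_{\xi+l\xi'}$. Choose finitely many generators $c_i\in C_{\xi_i}$ of $C$ over $H$. For $f\in H_{\xi'}$, the value $\phi(y)(c_if)=y(\sigma(c_i)f)$ vanishes for all but finitely many $\xi'$. Hence $\phi(y)1_\xi=0$ for all but finitely many $\xi$, and $\phi(y)\in\mathbf U^\imath_\zeta$.

**Weights.** Grade $C$ and $H$ by the difference of the left and right weights in $X_\imath$. The augmentation ideal of $H$ is graded, so $\mathfrak u$ is graded and $Q$ is a graded module. If $v$ has weight $0$, replace the section above by its degree zero component. Then $e$ has degree zero, so it commutes with all $1_\xi$.

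For $t\in T^\theta(S)$, the form $\tilde t=\sum_\xi\xi(t)1_{l\xi}$ lies in $\mathcal F_t$ and fixes $v$. Hence $s(t)=\tilde te$. Take the universal $t$, over $S=R[X_\imath]$, and compare coefficients of $\xi$. This gives $\phi(1_\xi)=1_{l\xi}e$. ∎

## 6. Proof of Theorem B

We use the classical facts that, in characteristic $\ne2$, the group $K^\circ$ is reductive and $G/K$ is affine.

### 6.1. Part (1)

Let $R=F=\mathbb Q(\zeta)$. We work with left $C$-comodules, on which the convolution algebras act from the right. Let $\mathcal F=\operatorname{Hom}_H(C,H)$ and $\mathcal F'$ be the spaces $\mathcal F_g$ and $\mathcal F_{g^{-1}}$ at the universal point.

Since $C$ is projective, $\mathcal F$ separates the elements of $C$. So a subspace $V$ of a comodule is a subcomodule if $V\otimes H$ is $\mathcal F$-stable. Likewise a linear map commuting with $\mathcal F$ is a comodule map. We make three observations.

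**(i) $C$ is an injective right $\mathfrak u$-module.** By Proposition 4.1, $\mathcal F$ is a finitely generated projective left $\mathfrak u\otimes H$-module. So $C=\operatorname{Hom}_H(\mathcal F,H)$ is a summand of a direct sum of copies of $\mathfrak u^*$.

**(ii) The $\mathfrak u$-socle of a comodule is a subcomodule.** Let $J$ be the radical of $\mathfrak u$. The ideal $\mathcal FJ\mathcal F'$ of $\mathfrak u\otimes H$ is nilpotent. Its image in $(\mathfrak u/J)\otimes H$ vanishes at every geometric point of the reduced scheme $K_F$, so it is zero. Multiplying on the right by $\mathcal F$ gives $\mathcal FJ\subset J\mathcal F$. So the space of vectors killed by $J$ is stable under $\mathcal F$.

**(iii) An inclusion $V'\subset V$ of finite-dimensional comodules that splits over $\mathfrak u$ splits over $C$.** Let $g\in K(S)$, and let $f$ be a $\mathfrak u_S$-linear map between the base changes of two comodules. By the mirror of (4.1), there is a unique $\mathfrak u_S$-linear map $f^g$ with $f^g(vx)=f(v)x$ for $x\in\mathcal F_g$. This construction is natural in $S$, and $(f^g)^h=f^{gh}$.

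So $\operatorname{Hom}_{\mathfrak u}(V,V')$ and $\operatorname{Hom}_{\mathfrak u}(V',V')$ are rational representations of $K_F$, and their invariants are the comodule maps. Restriction from the first to the second is equivariant and surjective. As $K_F$ is linearly reductive, the identity lifts to an invariant.

Now let $E\subset C$ be an injective hull of the trivial comodule $F1$. It is a summand of $C$, so it is $\mathfrak u$-injective by (i). By (ii), its $\mathfrak u$-socle is a union of finite-dimensional subcomodules $V\supset F1$. By (iii), $F1$ is a summand of each such $V$. Since $F1$ is essential in $E$, we get $V=F1$.

Thus $E$ is the injective hull of the trivial $\mathfrak u$-module, and in particular is finite-dimensional. Its dual $Q=E^*$ is a right comodule and is the projective cover of the trivial $\mathfrak u$-module. Let $\eta$ be evaluation at $1$, and choose $v$ of weight $0$ with $\eta(v)=1$. Then $v$ generates $Q$.

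Proposition 5.1 gives a splitting over $F$ with the required property on idempotents. By Lemma 3.3, $C$ has finitely many $H$-generators over $\mathbb Z[\zeta,1/N_0]$. Choose a multiple $N$ of $N_0$ that clears the denominators of their images under $\sigma$. Then $\sigma$ and $\phi$ are defined over $\mathbb Z[\zeta,1/N]$. ∎

### 6.2. Two lemmas

**Lemma 6.1.** *Let $k$ be a field of characteristic $\ne2$, with $q\mapsto1$, and let $V$ be a finite-dimensional $K_k$-module. There is an $\mathcal O$-comodule $W$, finite and free over $\mathcal A$, such that $W_k$ has a good filtration as a $G_k$-module and contains $V$ as a $K_k$-submodule.*

*Proof.* Since $G_k/K_k$ is affine, evaluation $\operatorname{ind}_K^GV^*\to V^*$ is surjective. So $V^*$ is a $K_k$-quotient of a finite-dimensional $G_k$-module. Such a module is a quotient of a finite sum of modules ${}^\omega L(\lambda)_k\otimes L(\mu)_k$ [L1, 23.3]. Let $W$ be the dual of the corresponding sum over $\mathcal A$. Tensor products of dual Weyl modules have good filtrations [J, II.4.21]. ∎

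**Lemma 6.2.** *Let $R$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$. Let $W$ be a finite free comodule over an $R$-free coalgebra. Let $V\subset W_k$ be a subcomodule with $\operatorname{Ext}^1(V,W_k/V)=0$. Then $V$ lifts to a subcomodule of $W$ that is an $R$-direct summand.*

*Proof.* Choose a basis of $W$ whose first block lifts a basis of $V$. Write the coaction matrix as $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Suppose $c=\pi^nc'$ with $n\ge1$.

In matrix notation, $\Delta c'=c'\otimes a+d\otimes c'$. So modulo $\pi$ the matrix $\left(\begin{smallmatrix}a&0\\c'&d\end{smallmatrix}\right)$ defines an extension of $V$ by $W_k/V$. It splits, so $c'\equiv fa-df$ modulo $\pi$ for a matrix $f$ over $R$.

The change of basis $\left(\begin{smallmatrix}1&0\\\pi^nf&1\end{smallmatrix}\right)$ replaces $c$ by
$$c+\pi^n(df-fa)-\pi^{2n}fbf\equiv0\pmod{\pi^{n+1}}.$$
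These changes of basis converge, and in the limit $c=0$. ∎

### 6.3. Part (2)

Let $R=\mathbb Z_p[\zeta]$ with $l=p^r$, and let $k=\mathbb F_p$. By (F5), $C_k=k[K]$ and $\mathfrak u_k$ is the distribution algebra of the $r$-th Frobenius kernel of $K_k$.

**The module modulo $\pi$.** Let $\mathrm{St}$ be the Steinberg module of $K^\circ_{\bar k}$, of highest weight $(l-1)\rho_K$. It is a self-dual Weyl module, and it is simple and projective over $\mathfrak u_{\bar k}$ [J, II.3.18, II.10.2].

Its isomorphism class is fixed by $K(\bar k)$ and by the Galois group. So the kernel of the surjection $\mathfrak u_{\bar k}\to\operatorname{End}(\mathrm{St})$ is defined over $k$ and is stable under conjugation by $K_k$. Let $Q_0$ be the corresponding quotient of $\mathfrak u_k$, regarded as a $K_k$-module under conjugation. The reduced trace is a nonzero invariant form $\eta_0:Q_0\to k$.

From now on $\mathfrak u_k$ acts on $Q_0$ through this $K_k$-module structure. As a $K^\circ_{\bar k}$-module,
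$$Q_0\otimes\bar k\cong\mathrm{St}\otimes\mathrm{St}.$$
This module is projective over $\mathfrak u_{\bar k}$. It is generated by $v^+\otimes v^-$, the tensor of a highest and a lowest weight vector: the positive part of $\mathfrak u_{\bar k}$ produces $v^+\otimes\mathrm{St}$, and the negative part then produces everything. So it is a summand of $\mathfrak u_{\bar k}$. By the Noether–Deuring theorem, $Q_0$ is a summand of $\mathfrak u_k$, hence cyclic and projective.

**Lifting.** Embed $Q_0$ in $W_k$ by Lemma 6.1. Enlarge $W$ by a trivial summand $\mathcal A$, and use $\eta_0$ as the extra component of the embedding.

Van der Kallen [vdK], completing work of Brundan, proved that in characteristic $\ne2$ restriction from $G$ to $(G^\theta)^\circ$ preserves good filtrations. The reductive case reduces to the simply connected semisimple case, since good filtrations can be tested on the simply connected cover of the derived group.

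So over $\bar k$ the module $W_k$ has a good filtration for $K^\circ$. The module $Q_0$ has both a good and a Weyl filtration. Therefore $W_k/Q_0$ has a good filtration, and
$$\operatorname{Ext}^1_{K^\circ}(Q_0,W_k/Q_0)=0$$
by [J, II.4.13, II.4.17, II.4.21]. The component group has order prime to $p$ by (2.2), so the same vanishing holds for $K_k$.

Lemma 6.2 lifts $Q_0$ to a $C$-subcomodule $Q\subset W_\zeta$. Projection to the trivial summand gives a comodule map $\eta:Q\to R$ lifting $\eta_0$.

Write $Q_0\cong\mathfrak u_k\bar e$, and lift $\bar e$ to an idempotent $e'\in\mathfrak u$. The isomorphism lifts to a map $\mathfrak ue'\to Q$, which is an isomorphism because both sides are finite and free over $R$. So $Q$ is cyclic and projective. For a generator $v$, the value $\eta(v)$ is a unit because $\eta_0\ne0$. After rescaling $v$, Proposition 5.1 gives the splitting.

Modulo $\pi$, the identities (5.1) read $\sigma(cf^l)=\sigma(c)f$ and $\sigma(1)=1$. So $\sigma$ splits the $l$-th power map of $k[K]$.

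**The normalized case.** Suppose $T^\theta_{\mathbb Q}$ is a maximal torus of $K_{\mathbb Q}$. Then $X_\imath$ is free. No root outside $\Phi_\bullet$ is trivial on $T^\theta$, since such a root would enlarge the centralizer of $T^\theta$ in $\mathfrak g^\theta_{\mathbb Q}$. So $T^\theta_k$ is a split maximal torus of $K_k$, and $K_k$ is connected by (2.2).

We may therefore take $v$ to be a weight zero lift of $v^+\otimes v^-$. Put $e_0=\sum_\xi1_{l\xi}\in\mathfrak u$. The proof of Proposition 5.1 gives $e=s(1)=e_0e=ee_0$. Both $\mathfrak ue\cong Q$ and $\mathfrak ue_0$ have rank $l^{\dim K_k-\dim T^\theta_k}$, the latter by the PBW basis of $\mathfrak u_k$. Hence $e=e_0$ and $\phi(1_\xi)=1_{l\xi}$. ∎

## 7. Proof of Theorem C

Put $d=n-m\ge2$. The involution is conjugation by a monomial matrix that fixes the middle $d$ basis vectors and exchanges the other coordinate lines in pairs. Over $\overline{\mathbb Q}$ we have $K=GL_n\times GL_m$ and
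$$T^\theta=\{(\operatorname{diag}(t_1,\dots,t_d,a_1,\dots,a_m),\ \operatorname{diag}(a_1,\dots,a_m))\}.$$
So $X_\imath=\mathbb Z^n$, with standard basis $\epsilon_1,\dots,\epsilon_n$.

**A classical module.** Let $V$ be the simple $GL_n(\mathbb C)$-module of highest weight $(l,1^m,0^{d-1})$, on which $GL_m$ acts by $\det^{-1}$. Its $T^\theta$-weights have the form
$$(\mu_1,\dots,\mu_d,\mu_{d+1}-1,\dots,\mu_n-1),\qquad0\le\mu_i\le l,\quad\sum\mu_i=l+m.$$
Such a weight is divisible by $l$ only if $\mu_{d+1}=\dots=\mu_n=1$ and $(\mu_1,\dots,\mu_d)$ is a permutation of $(l,0,\dots,0)$. These $\mu$ are extremal weights. So the weights of $V$ in $lX_\imath$ are exactly $l\epsilon_1,\dots,l\epsilon_d$, each with multiplicity one.

**Moving it to $q=\zeta$.** Embed $V$ in $W_{\mathbb C}$ by Lemma 6.1. Since $K_{\mathbb C}$ is linearly reductive, Lemma 6.2 lifts $V$ over $\mathbb C[[q-1]]$. Over $E=\mathbb C((q-1))$ we obtain a $\mathbf U^\imath$-submodule $V_E\subset W_E$ with the same weight multiplicities as $V$.

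Let $f_l$ be the $l$-th cyclotomic polynomial. By Chevalley's extension theorem, some valuation ring $\mathfrak o$ of $E$ dominates $\mathbb Q[q]_{(f_l)}$. The module $V_E\cap W_{\mathfrak o}$ is $\mathbf U^\imath$-stable. It is an $\mathfrak o$-direct summand, because the quotient is finitely generated and torsion-free.

Its reduction is a $\mathbf U^\imath_\zeta$-module $V_\zeta$, over an extension of $\mathbb Q(\zeta)$, with the same weight multiplicities as $V$.

**The contradiction.** Suppose a homomorphism as in Theorem C exists, and pass to a common algebraically closed extension field. Then
$$V'=\bigoplus_\xi1_{l\xi}V_\zeta$$
is a unital $\mathbf U^\imath_1$-module of dimension $d$, with weights $\epsilon_1,\dots,\epsilon_d$.

Every $z\in\operatorname{Lie}K$ kills the square of the augmentation ideal, so it is bounded. By Lemma 3.1, $z1_\xi\in\mathbf U^\imath_1$ for all $\xi$. Hence $\operatorname{Lie}K$ acts on $V'$, and $\operatorname{Lie}T^\theta$ acts through the weights.

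Since $d<n$, the subalgebra $\mathfrak{sl}_n$ acts trivially on $V'$. Since $d\ge2$, the element $\operatorname{diag}(1,-1,0,\dots,0)\in\mathfrak{sl}_n$ lies in $\operatorname{Lie}T^\theta$. It acts by $1$ on the weight space of weight $\epsilon_1$, a contradiction. ∎
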